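\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multilevel Dyson Brownian motions]{Multilevel Dyson Brownian motions via analytic continuation and concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\normalsize
Budway and Shkolnikov have shown that, for every $\beta>2$ and every Gibbs initial distribution, the multilevel Dyson Brownian motion exists, is unique and is Markovian. We give a short proof of their theorem. The Fokker-Planck equation needed for the superposition principle is derived from an identity that is holomorphic in $\beta$. It therefore suffices to check that identity for large $\beta$, where integration by parts produces no boundary terms. Uniqueness and the Markov property follow because the drift of each level is the gradient of a concave function, and this also shows that the solution is strong and pathwise unique. Lastly, a pathwise comparison gives the convergence to the Warren process as $\beta\downarrow2$, with a rate.
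\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$. By a classical result of \textsc{Dyson} \cite{Dy}, the ordered eigenvalues of a Brownian motion on $N\times N$ Hermitian matrices solve the $\theta=1$ case of the stochastic differential equation (SDE)
\begin{equation}\label{DBM}
\dd Y_i(t)=\theta\sum_{j\ne i}\frac{\dd t}{Y_i(t)-Y_j(t)}+\dd B_i(t),\quad i=1,\ldots,N.
\end{equation}
For general $\theta=\beta/2$, the solution in the Weyl chamber $\W:=\W_N:=\{z\in\R^N:z_1\le\cdots\le z_N\}$ is the $\theta$-Dyson Brownian motion ($\theta$-DBM). The eigenvalues of all top left corners of a Hermitian matrix form a point of the Gelfand-Tsetlin cone
\[
\K:=\big\{(x^k_i)_{1\le i\le k\le N}:\ x^{k+1}_i\le x^k_i\le x^{k+1}_{i+1},\ 1\le i\le k<N\big\}\subset\R^d,\qquad d:=\tfrac{N(N+1)}2.
\]
We call $x^k=(x^k_i)_{i=1}^k$ the $k$-th level of $x$, and denote interiors by $\W^\circ$ and $\K^\circ$.

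\medskip

Let $V(x):=\prod_{i<j}(x_j-x_i)$. For $\theta>0$ and $x\in\W_k^\circ$, the Dixon-Anderson density is
\begin{equation}\label{DA}
\lambda^{k,\theta}(x,y):=\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}\,V(y)\,V(x)^{1-2\theta}\prod_{i=1}^k\prod_{j=1}^{k-1}|x_i-y_j|^{\theta-1},\qquad x_1<y_1<x_2<\cdots<y_{k-1}<x_k.
\end{equation}
The product $\Lambda^{N,\theta}(x):=\prod_{k=2}^N\lambda^{k,\theta}(x^k,x^{k-1})$ is a conditional density of the lower levels given $x^N\in\W^\circ$. The associated kernel extends to $x^N\in\W$ by weak continuity (see Section \ref{sec:DA}). Sampling $x^N$ from a probability measure $\mu$, and then the lower levels from this kernel, produces the \textit{$\theta$-Gibbs distribution} $\mu\times\Lambda^{N,\theta}$ on $\K$.

\medskip

A multilevel DBM is a process in $\K$ whose levels are $\theta$-DBMs and whose fixed time distributions are $\theta$-Gibbs. \textsc{Warren} \cite{Wa} built one for $\theta=1$ out of reflected Brownian motions. For $\theta>1$, \textsc{Gorin} and \textsc{Shkolnikov} \cite{GS} introduced the SDE
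\begin{equation}\label{SDE}
\dd X(t)=b(X(t))\,\dd t+\dd B(t),\qquad
b^k_i(x):=(\theta-1)\bigg(\sum_{j=1}^{k-1}\frac1{x^k_i-x^{k-1}_j}-\sum_{j\ne i}\frac1{x^k_i-x^k_j}\bigg),
\end{equation}
where $B$ is a standard Brownian motion in $\R^d$. They showed that it describes a multilevel DBM when $\theta\ge2$. The full range $\theta>1$, which includes values for which $X$ hits $\partial\K$, was settled by \textsc{Budway} and \textsc{Shkolnikov} \cite{BS}.

For \eqref{SDE} to make sense, a $\K$-valued solution must lie in $\K^\circ$ at almost all times and $b(X(\cdot))$ must be locally integrable, almost surely. We take this as part of the definition. (The first requirement is automatic under (b) below, so the values of $b$ off $\K^\circ$ play no role. We set them to $0$.) The following theorem contains \cite[Theorem 1.1]{BS}, where uniqueness in distribution and the Markov property are asserted for solutions satisfying (b).

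\begin{theorem}\label{main}
Let $\theta>1$, let $\mu_0$ be any probability measure on $\W$, and let $\mu_t$ be the law at time $t$ of a $\theta$-DBM with initial law $\mu_0$. Then \eqref{SDE} has a $\K$-valued solution $X$ with initial law $\mu_0\times\Lambda^{N,\theta}$, and
\begin{enumerate}[(a)]
\item each level $X^k$, $k=1,\ldots,N$, is a $\theta$-DBM;
\item $X(t)$ has law $\mu_t\times\Lambda^{N,\theta}$ for every $t\ge0$.
\end{enumerate}
Moreover, for any initial law, $\K$-valued weak solutions of \eqref{SDE} are strong, pathwise unique, unique in distribution and Markovian.
\end{theorem}

As in \cite{BS}, we obtain existence from the superposition principle of \textsc{Figalli} \cite{Fi} and \textsc{Trevisan} \cite{Tr}, and (a) from the argument of \textsc{Rogers} and \textsc{Pitman} \cite{RP}. The work lies in proving the Fokker-Planck equation for $\mu_t\times\Lambda^{N,\theta}$ and in proving uniqueness. We treat both differently.

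In \cite{BS}, the Fokker-Planck equation is proved by integrating by parts on a truncated cone. This calls for a decoupling inequality for \eqref{DA}, a term by term analysis of boundary integrals, Sobolev regularity of the DBM density, and approximations of both the test function and $\mu_0$. Here, the equation comes from It\^o's formula and a time-independent identity between generators (Proposition \ref{gen}). That identity is holomorphic in $\theta$, and for $\theta>3$ there are no boundary terms. A single elementary inequality (Lemma \ref{spacing}) supplies all the control near $\partial\K$.

Uniqueness is deduced in \cite{BS} from \cite[Theorem 4.1]{GS}, which rests on localization, Lyapunov functions and a Girsanov reduction to Bessel processes. We show instead that $b^k$ is the gradient of a concave function of $x^k$ (Lemma \ref{concave}), so that two solutions with the same noise cannot separate. We use no result of \cite{BS} or \cite{GS}. The intertwining of DBMs of different dimensions (\cite{GS}, \cite{RS}), another input of \cite{BS}, becomes a corollary for $\theta>1$. Apart from textbook material, the proof quotes only the Dixon-Anderson formula, the superposition principle, and the well-posedness and non-collision of \eqref{DBM}.

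\medskip

Several ingredients have a history. The residues used in Section \ref{sec:DA} are the variables of \textsc{Dixon} \cite{Di} and \textsc{Anderson} \cite{An}, and inverse spacings are already estimated by lowering Dixon-Anderson parameters in \cite[Lemma 2.2]{BS}. Lemma \ref{PDE} is a version of \cite[Lemma 2.1]{BS}, which we derive from a case of the identity of \textsc{Sen} \cite{Se} (see also \cite{HL}). Analytic continuation in an exponent is a classical device. For kernels of Calogero-Moser type it is used by \textsc{Halln\"as} \cite{Ha} and, together with extension by zero at large coupling and the Dixon-Anderson normalization, in the recent preprint \cite{Dia}. Monotonicity of the drift is the basis of the treatment of \eqref{DBM} by \textsc{C\'epa} and \textsc{L\'epingle} \cite{CL}. It is less apparent for \eqref{SDE}, where particles on the same level attract each other, and we know of no earlier statement of Lemma \ref{concave}. Its proof uses the relative entropy inequality familiar from matrix scaling.

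\medskip

The second theorem of \cite{BS} also has a short proof, which adds a rate and removes the assumption $\mu_0(\partial\W)=0$ made there. The definition of the Warren process is recalled in Section \ref{sec:warren}.

\begin{theorem}\label{conv}
Let $\theta>1$, let $X$ be a $\K$-valued solution of \eqref{SDE}, and let $Z$ be a Warren process driven by the same Brownian motion. Then, almost surely,
\begin{equation}\label{rate}
\sup_{t\le T}|X(t)-Z(t)|_\infty\le|X(0)-Z(0)|_\infty+2(N-1)\sqrt{(\theta-1)T},\qquad T>0.
\end{equation}
In particular, if probability measures $\mu^\theta_0$ on $\W$ converge weakly to $\mu_0$ as $\theta\downarrow1$, then the solutions started from $\mu^\theta_0\times\Lambda^{N,\theta}$ converge in distribution to the Warren process started from $\mu_0\times\Lambda^{N,1}$.
\end{theorem}

Section \ref{sec:DA} contains everything we need about the Dixon-Anderson density. Section \ref{sec:super} states the superposition principle and verifies its hypotheses. Theorems \ref{main} and \ref{conv} are proved in Sections \ref{sec:main} and \ref{sec:warren}. The one estimate on the $\theta$-DBM that we use is proved in Appendix \ref{app}.

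\section{Preliminaries on the Dixon-Anderson density}\label{sec:DA}

We abbreviate $\Lambda^{N,\theta}$ to $\Lambda^\theta$, and write $(\Lambda^\theta f)(z)$ for the integral of $f$ against the $\theta$-Gibbs distribution with top level $z$. The Dixon-Anderson formula (\cite{Di}, \cite{An}; see \cite[Proposition 4.2.1]{Fo}) reads as follows.

\begin{proposition}\label{dirichlet}
Let $\theta>0$ and $x\in\W_k^\circ$, and let $(w_1,\ldots,w_k)$ have the Dirichlet distribution with all parameters equal to $\theta$. Then $\lambda^{k,\theta}(x,\cdot)$ is the probability density of the ordered roots of the monic polynomial $\zeta\mapsto\sum_iw_i\prod_{l\ne i}(\zeta-x_l)$.
\end{proposition}

These roots are continuous in $(x,w)$ on the product of the closed chamber and the closed simplex, which gives the continuous extension of the kernel to $\partial\W_k$. Thus $\mu\times\Lambda^\theta$ is the image, under a fixed continuous map, of the product of $\mu$ and $N-1$ Dirichlet distributions. Consequently,
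\begin{equation}\label{feller}
(\mu,\theta)\mapsto\mu\times\Lambda^\theta\quad\text{is weakly continuous.}
\end{equation}

\smallskip

For $x_1<y_1<\cdots<y_{k-1}<x_k$, set $\chi_x(\zeta):=\prod_i(\zeta-x_i)$ and $\chi_y(\zeta):=\prod_j(\zeta-y_j)$. We have the partial fraction expansions
\begin{equation}\label{pf}
\frac{\chi_y(\zeta)}{\chi_x(\zeta)}=\sum_{i=1}^k\frac{w_i}{\zeta-x_i},\qquad
\frac{\chi_x(\zeta)}{\chi_y(\zeta)}=\zeta+\mathrm{const}-\sum_{j=1}^{k-1}\frac{\xi_j}{\zeta-y_j},
\end{equation}
where $w_i:=\chi_y(x_i)/\chi_x'(x_i)$ and $\xi_j:=-\chi_x(y_j)/\chi_y'(y_j)$ are positive by interlacing. Multiplying out,
\begin{equation}\label{prod}
\prod_iw_i=R(x,y)\,\frac{V(y)}{V(x)},\qquad\prod_j\xi_j=R(x,y)\,\frac{V(x)}{V(y)},\qquad\text{where}\quad
R(x,y):=\frac{\prod_{i,j}|x_i-y_j|}{V(x)V(y)}.
\end{equation}
For $x\in\K^\circ$, let $\Pi(x)$ be the product of all the residues $w_i$ of all the pairs $(x^k,x^{k-1})$, $k=2,\ldots,N$. Put $u_1:=1$, $u_k:=R(x^k,x^{k-1})^{\theta-1}$ for $k\ge2$, and $\kappa_\theta:=\prod_{k=2}^N\Gamma(k\theta)/\Gamma(\theta)^k$. Then \eqref{DA}, \eqref{SDE} and \eqref{prod} give
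\begin{equation}\label{forms}
\Lambda^\theta=\kappa_\theta\,\frac{\Pi^{\theta-1}}{V(x^N)}=\kappa_\theta\,\frac{u_1\cdots u_N}{V(x^N)^\theta},\qquad b^k=\nabla_{x^k}\log u_k.
\end{equation}

A \textit{spacing} is the distance between two particles on the same level or on consecutive levels. Each spacing is a positive linear function on $\K^\circ$. Let $\delta(x)$ be the smallest spacing, and let $G(x^k)$ be the smallest spacing within level $k\ge2$. Note that $|b|\le C/\delta$. Here and below, $C$ is a finite constant that may change from line to line.

\begin{lemma}\label{spacing}
On $\K^\circ$ we have $0<\Pi\le1$ and $\delta\ge G(x^N)\,\Pi$. Consequently,
\begin{equation}\label{inv}
\big(\Lambda^\theta\delta^{-1}\big)(z)\le\frac{\kappa_\theta}{\kappa_{\theta-1}}\,\frac1{G(z)},\qquad z\in\W^\circ,\quad\theta>1.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} For a pair $(x,y)$ of consecutive levels, every factor in
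\[
w_i=\prod_{j<i}\frac{x_i-y_j}{x_i-x_j}\,\prod_{j\ge i}\frac{y_j-x_i}{x_{j+1}-x_i}
\]
lies in $(0,1)$. Keeping only the $j$-th factor yields $|x_i-y_j|\ge G(x)w_i\ge G(x)\prod_lw_l$. Any two points of $x$ are separated by a point of $y$ and vice versa, so $G(x)\prod_lw_l$ is also a lower bound for the spacings within $x$ and within $y$. Iterating from level $N$ downwards gives $\delta\ge G(x^N)\Pi$. By \eqref{forms}, the density $\Lambda^\theta$ divided by $\Pi$ equals $(\kappa_\theta/\kappa_{\theta-1})\Lambda^{\theta-1}$. As $\theta-1>0$, the function $\Lambda^{\theta-1}$ is a probability density in the lower levels, and \eqref{inv} follows. \qed

\medskip

The next lemma is responsible for uniqueness.

\begin{lemma}\label{concave}
For $y\in\W_{k-1}^\circ$, the function $\log R(\cdot,y)$ is concave on $\{x:x_1<y_1<\cdots<y_{k-1}<x_k\}$. Hence, for $\theta>1$ and any $x,\tilde x\in\K^\circ$ with $x^{k-1}=\tilde x^{k-1}$,
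\begin{equation}\label{mono}
\big\langle x^k-\tilde x^k,\,b^k(x)-b^k(\tilde x)\big\rangle\le0.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Set $p_{i0}:=w_i$ and $p_{ij}:=w_i\xi_j/(x_i-y_j)^2$ for $j\ge1$. Differentiating the second expansion in \eqref{pf} at $x_i$ gives $1/w_i=1+\sum_j\xi_j/(x_i-y_j)^2$. Differentiating the first at $y_j$ gives $1/\xi_j=\sum_iw_i/(x_i-y_j)^2$. In other words,
\[
\sum_{j\ge0}p_{ij}=1\quad\text{for all }i,\qquad\sum_ip_{ij}=1\quad\text{for all }j\ge1.
\]
Let $\tilde w$, $\tilde\xi$, $\tilde p$ correspond to another point $\tilde x$ interlacing with the same $y$, and let $r_{ij}:=\frac{\tilde x_i-y_j}{x_i-y_j}>0$. By $\log r\le r-1$ and the last display,
\[
0\ge\sum_{i,\,j\ge0}p_{ij}\log\frac{\tilde p_{ij}}{p_{ij}}
=\sum_i\log\frac{\tilde w_i}{w_i}+\sum_{j\ge1}\log\frac{\tilde\xi_j}{\xi_j}-2\sum_{i,\,j\ge1}p_{ij}\log r_{ij}.
\]
Since $\prod_iw_i\prod_j\xi_j=R^2$ by \eqref{prod}, a second use of $\log r\le r-1$ gives
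\[
\log R(\tilde x,y)-\log R(x,y)\le\sum_{i,\,j\ge1}p_{ij}\log r_{ij}\le\sum_{i,\,j\ge1}p_{ij}\,\frac{\tilde x_i-x_i}{x_i-y_j}.
\]
So $\log R(\cdot,y)$ is touched from above by an affine function at every point, and is therefore concave. Now \eqref{mono} follows from \eqref{forms}. \qed

\medskip

We turn to the generators of \eqref{DBM} and \eqref{SDE},
\[
\cA:=\cA^\theta:=\tfrac12\Delta+\theta\,\nabla\log V\cdot\nabla\quad\text{on }\W^\circ,\qquad
\cL:=\cL^\theta:=\tfrac12\Delta+b\cdot\nabla\quad\text{on }\K^\circ.
\]
Stars denote formal adjoints, and functions on $\W$ are viewed as functions on $\K$ through $x^N$.

\begin{lemma}\label{PDE}
For $\theta>0$ and $\varphi\in C^\infty(\W^\circ)$, we have $\cL^*(\varphi\,\Lambda^\theta)=(\cA^*\varphi)\,\Lambda^\theta$ pointwise in $\K^\circ$.
\end{lemma}

\noindent\textbf{Proof.} Take distinct real variables $\zeta_i$, signs $\epsilon_i=\pm1$ and $\gamma\in\{\theta,1-\theta\}$. The function $u:=\prod_{i<j}|\zeta_i-\zeta_j|^{\gamma\epsilon_i\epsilon_j}$ satisfies
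\[
\sum_i\epsilon_i\,\frac{\partial_i^2u}{u}
=\gamma^2\sum_i\epsilon_i\Big(\sum_{j\ne i}\frac{\epsilon_j}{\zeta_i-\zeta_j}\Big)^2-\gamma\sum_{i\ne j}\frac{\epsilon_j}{(\zeta_i-\zeta_j)^2}
=\theta(\theta-1)\sum_{i<j}\frac{\epsilon_i+\epsilon_j}{(\zeta_i-\zeta_j)^2}.
\]
Indeed, $\gamma^2-\gamma=\theta(\theta-1)$, and the terms with three distinct indices cancel because the cyclic sum of $(\zeta_i-\zeta_j)^{-1}(\zeta_i-\zeta_l)^{-1}$ is zero. Let $\Delta_k$ be the Laplacian in $x^k$, and put $q_k:=2\theta(\theta-1)\sum_{i<j}(x^k_i-x^k_j)^{-2}$ and $v:=V(x^N)^\theta$. First choose $\gamma=1-\theta$, with sign $+1$ on level $k$ and $-1$ on level $k-1$. Then choose $\gamma=\theta$, with sign $+1$ on level $N$. This gives
\begin{equation}\label{kernel}
(\Delta_k-\Delta_{k-1})u_k=(q_k-q_{k-1})u_k,\qquad\Delta_Nv=q_Nv.
\end{equation}

For any smooth $u>0$, the adjoint of $\frac12\Delta+\nabla\log u\cdot\nabla$ maps $uh$ to $\frac12(u\Delta h-h\Delta u)$. Write $\varphi=vh$ and $U:=u_1\cdots u_N$, so that $\varphi\Lambda^\theta=\kappa_\theta Uh$. Applying this rule on each level, and then \eqref{kernel} with $q_1=0$, we find
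\[
2\cL^*(Uh)=U\Delta_Nh-Uh\sum_{k=2}^N\frac{(\Delta_k-\Delta_{k-1})u_k}{u_k}=U(\Delta_Nh-q_Nh)=\frac{2U}{v}\,\cA^*(vh).
\]
By \eqref{forms}, this is the claim. \qed

\medskip

We can now prove the identity on which the construction rests.

\begin{proposition}\label{gen}
Let $\theta>1$ and $f\in C_c^\infty(\R^d)$. Then $\Lambda^\theta f$ is smooth on $\W^\circ$, and
\begin{equation}\label{intertw}
\cA^\theta(\Lambda^\theta f)=\Lambda^\theta(\cL^\theta f)\quad\text{on }\W^\circ.
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} Extend $\Lambda^\theta=\kappa_\theta\Pi^{\theta-1}/V(x^N)$, $\cA^\theta$ and $\cL^\theta$ to complex $\theta$ in $H:=\{\operatorname{Re}\theta>1\}$. By the identity theorem, it suffices to show that $\Lambda^\theta f$ is smooth, that both sides of \eqref{intertw} at any $z\in\W^\circ$ are holomorphic in $H$, and that they agree for real $\theta>3$.

\medskip

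\noindent\textbf{Step 1: smoothness and holomorphy.} Parametrize $\{x\in\K^\circ:x^N=z\}$ by $s\in(0,1)^{d-N}$ through $x^k_i=(1-s^k_i)x^{k+1}_i+s^k_ix^{k+1}_{i+1}$. The resulting point $x(z,s)$ is linear in $z$, with coefficients in $[0,1]$, and
\[
(\Lambda^\theta f)(z)=\int_{(0,1)^{d-N}}f(x(z,s))\,\rho^\theta(z,s)\,\dd s,\qquad
\rho^\theta:=\kappa_\theta\,\frac{\Pi^{\theta-1}}{V(z)}\prod_{1\le i\le k<N}(x^{k+1}_{i+1}-x^{k+1}_i).
\]
As $\Pi\le1$, the function $\rho^\theta$ is bounded uniformly in $s$ when $(z,\theta)$ ranges over a compact subset of $\W^\circ\times H$. Moreover, $\rho^\theta/\kappa_\theta$ is a product of powers of spacings, with exponents affine in $\theta$. For fixed $s$, each spacing $\ell$ is a linear function of $z$ that is positive on all of $\W^\circ$, and hence $|\nabla_z\ell|/\ell\le1/\mathrm{dist}(z,\partial\W)$. So every $z$-derivative of $\rho^\theta$ is bounded in the same sense as $\rho^\theta$. We may therefore differentiate under the integral: $\Lambda^\theta f$ is smooth, and its derivatives are holomorphic in $\theta$. Thus $\cA^\theta(\Lambda^\theta f)(z)$ is holomorphic.

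On a compact subset of $H$ we have $\operatorname{Re}\theta\ge\sigma$ for some $\sigma>1$. There, the integrand of $\Lambda^\theta(\cL^\theta f)(z)$ in the original variables is dominated by $C(1+1/\delta(x))\Lambda^\sigma(x)$, which is integrable by \eqref{inv}. So the right-hand side of \eqref{intertw} is holomorphic too.

\medskip

\noindent\textbf{Step 2: the case $\theta>3$.} Let $\varphi\in C_c^\infty(\W^\circ)$, and set $m:=\varphi\Lambda^\theta$ on $\K^\circ$ and $m:=0$ elsewhere. On the bounded set $\{x\in\K^\circ:x^N\in\operatorname{supp}\varphi\}$, Lemma \ref{spacing} gives $\Lambda^\theta\le C\delta^{\theta-1}$. Since $\Lambda^\theta/\kappa_\theta$ is a product of powers of spacings, each differentiation costs at most a factor $C/\delta$. Hence, in $\K^\circ$,
\[
|\nabla^jm|\le C\delta^{\theta-1-j}\quad(j=0,1,2),\qquad|\nabla^j(bm)|\le C\delta^{\theta-2-j}\quad(j=0,1).
\]
As $\theta>3$ and $\delta(x)\le\sqrt2\,\mathrm{dist}(x,\partial\K)$, it follows that $m\in C^2_c(\R^d)$ and $bm\in C^1_c(\R^d,\R^d)$. We can thus integrate by parts over all of $\R^d$, and Lemma \ref{PDE} yields
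\[
\int\varphi\,\Lambda^\theta(\cL f)\,\dd z=\int m\,\cL f\,\dd x=\int f\,\cL^*m\,\dd x=\int(\cA^*\varphi)\,(\Lambda^\theta f)\,\dd z=\int\varphi\,\cA(\Lambda^\theta f)\,\dd z.
\]
The function $\Lambda^\theta(\cL f)$ is continuous on $\W^\circ$, because $m\,\cL f\in C_c(\R^d)$ for every $\varphi$. So \eqref{intertw} holds pointwise. \qed

\section{Superposition principle}\label{sec:super}

\subsection{Statement of the principle}

We need only the case of additive noise in \cite[Theorem 2.5]{Tr}. For the formulation with time-independent test functions, see also \cite[Theorem 1.1]{BRS}. Both references produce a solution of the martingale problem, which is turned into a weak solution in the usual way \cite[Chapter 5, Proposition 4.6]{KS}.

\begin{proposition}\label{super}
Let $b:\R^d\to\R^d$ be Borel and $\cL=\frac12\Delta+b\cdot\nabla$. Let $(\nu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures on $\R^d$ with $\int_0^T\!\int|b|\,\dd\nu_t\,\dd t<\infty$ and
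\begin{equation}\label{FP}
\int f\,\dd\nu_t-\int f\,\dd\nu_0=\int_0^t\!\int\cL f\,\dd\nu_r\,\dd r,\qquad t\in[0,T],\quad f\in C^\infty_c(\R^d).
\end{equation}
Then $\dd X=b(X)\,\dd t+\dd B$ has a weak solution on $[0,T]$ such that $X(t)$ has law $\nu_t$ for all $t\in[0,T]$.
\end{proposition}

\subsection{Application to Gibbs distributions}\label{sec:apply}

Fix $\theta>1$ and $T<\infty$. Let $Y$ be a $\theta$-DBM with an arbitrary initial law $\mu_0$, and let $\nu_t:=\mu_t\times\Lambda^\theta$. This curve is weakly continuous by \eqref{feller}. Almost surely $Y(t)\in\W^\circ$ for all $t>0$ (see Appendix \ref{app}), so $\nu_t(\K^\circ)=1$ for $t>0$. By \eqref{inv} and Lemma \ref{gap},
\[
\int_0^T\!\!\int|b|\,\dd\nu_t\,\dd t\le C\,\E\int_0^T\frac{\dd t}{G(Y(t))}<\infty.
\]

To verify \eqref{FP}, put $g:=\Lambda^\theta f$. This function is bounded, and it is continuous on $\W$ by \eqref{feller}. For $0<s<T$, Proposition \ref{gen} and It\^o's formula in $\W^\circ$ show that
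\[
g(Y(t))-g(Y(s))-\int_s^t\Lambda^\theta(\cL f)(Y(r))\,\dd r,\qquad t\in[s,T],
\]
is a local martingale. By \eqref{inv}, it is dominated by the integrable random variable $C+C\int_0^TG(Y(r))^{-1}\dd r$, so its mean is zero. Letting $s\downarrow0$ gives \eqref{FP} by dominated convergence.

Proposition \ref{super} now provides a process on $[0,T]$ with marginals $\nu_t$. It stays in the closed set $\K$ by continuity, and it lies in $\K^\circ$ at almost all times by Fubini's theorem. Hence it is a $\K$-valued weak solution of \eqref{SDE} on $[0,T]$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\noindent\textbf{Step 1: uniqueness and the Markov property.} For $T\in(0,\infty]$, let $S_T$ be the Borel set of continuous $\K$-valued paths $\omega$ on $[0,T]\cap\R$ that lie in $\K^\circ$ at almost all times and for which $b\circ\omega$ is locally integrable. We claim that the Borel map
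\[
I_T(\omega):=\Big(\omega(0),\ \omega(\cdot)-\omega(0)-\int_0^{\,\cdot}b(\omega(r))\,\dd r\Big)
\]
is injective on $S_T$. Suppose $I_T(\omega)=I_T(\tilde\omega)$. Then $\omega^1=\tilde\omega^1$ because $b^1=0$. If $\omega^{k-1}=\tilde\omega^{k-1}$, then by \eqref{mono} the absolutely continuous function $\omega^k-\tilde\omega^k$ satisfies
\[
|\omega^k(t)-\tilde\omega^k(t)|^2=2\int_0^t\big\langle\omega^k(r)-\tilde\omega^k(r),\,b^k(\omega(r))-b^k(\tilde\omega(r))\big\rangle\,\dd r\le0.
\]
The claim follows by induction on $k$.

An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[Corollary 15.2]{Ke}. Let $F_T$ be the inverse of $I_T$, extended by the zero path off $I_T(S_T)$. Every $\K$-valued weak solution $(X,B)$ satisfies, almost surely,
\[
X|_{[0,T]}=F_T\big(X(0),B|_{[0,T]}\big),\qquad X(s+\cdot)=F_\infty\big(X(s),B(s+\cdot)-B(s)\big),\quad s\ge0.
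\]
Here $B(s+\cdot)-B(s)$ is a Brownian motion independent of the past up to time $s$. So $X$ is strong and pathwise unique, its law is determined by that of $X(0)$, and it is Markovian with the transition kernels $P_tf(x):=\E\big[f\big(F_\infty(x,B)(t)\big)\big]$.

\medskip

\noindent\textbf{Step 2: existence and (b).} Let $X(0)$ have law $\mu_0\times\Lambda^\theta$, and let $B$ be an independent Brownian motion. By Section \ref{sec:apply}, for each integer $T$ the pair $(X(0),B|_{[0,T]})$ lies in $I_T(S_T)$ almost surely, and $F_T(X(0),B|_{[0,T]})$ has marginals $\mu_t\times\Lambda^\theta$. By Step 1, these paths extend one another and are adapted to the completed filtration of $(X(0),B)$. They define a solution on $[0,\infty)$ that satisfies (b).

\medskip

\noindent\textbf{Step 3: (a).} We follow \cite{RP}. Let $Q_t$ be the transition kernels of the $\theta$-DBM. Property (b) for Dirac masses $\mu_0$ says that $\Lambda^\theta P_t=Q_t\Lambda^\theta$. Also, $\Lambda^\theta$ commutes with multiplication by functions of $x^N$. For $0\le t_1<\cdots<t_n$ and bounded Borel $g_1,\ldots,g_n$ on $\W$, moving $\Lambda^\theta$ to the right therefore gives
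\[
\E\prod_{j=1}^ng_j(X^N(t_j))=\mu_0\Lambda^\theta P_{t_1}g_1P_{t_2-t_1}g_2\cdots P_{t_n-t_{n-1}}g_n=\mu_0Q_{t_1}g_1Q_{t_2-t_1}g_2\cdots Q_{t_n-t_{n-1}}g_n.
\]
Thus $X^N$ is a $\theta$-DBM. For $2\le k<N$, the process $(X^1,\ldots,X^k)$ solves \eqref{SDE} with $k$ levels, and its initial law is again $\theta$-Gibbs. By Step 1, it has the law of the process just constructed with $k$ in place of $N$, so $X^k$ is a $\theta$-DBM. Finally, $X^1$ is a Brownian motion. \qed

\begin{remark}
Computing the law of $X^{N-1}(t)$ once from (a) and once from (b) shows that $\lambda^{N,\theta}$ intertwines the $\theta$-DBMs of dimensions $N$ and $N-1$. This recovers the case $\theta>1$ of the intertwining in \cite{GS}, \cite{RS}.
\end{remark}

\section{Proof of Theorem \ref{conv}}\label{sec:warren}

We use the conventions $x^{k-1}_0=-\infty$ and $x^{k-1}_k=+\infty$. The Warren process driven by $B$ is built level by level: $Z^k_i$ is $Z^k_i(0)+B^k_i$ reflected between $Z^{k-1}_{i-1}$ and $Z^{k-1}_i$. Precisely, $Z$ is the continuous $\K$-valued process such that $Z^k_i-B^k_i$ is nondecreasing on every time interval where $Z^k_i<Z^{k-1}_i$, and nonincreasing on every time interval where $Z^k_i>Z^{k-1}_{i-1}$. It exists and is unique for every starting point in $\K$ by \cite[Theorem 2.6]{BKR}.

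\medskip

\noindent\textbf{Step 1: a bound on the drift.} By interlacing, the contributions to $b^k_i$ of the particles to the left of $x^k_i$ alternate in sign and decrease in size as one moves away from $x^k_i$. The same is true on the right. Each of the two sums lies between $0$ and its first term, so
\begin{equation}\label{alt}
-\frac{\theta-1}{x^{k-1}_i-x^k_i}\le b^k_i(x)\le\frac{\theta-1}{x^k_i-x^{k-1}_{i-1}},\qquad x\in\K^\circ.
\end{equation}

\smallskip

\noindent\textbf{Step 2: comparison.} Let $\eta:=\sqrt{(\theta-1)T}$ and $D_k:=|X(0)-Z(0)|_\infty+2(k-1)\eta$. We show by induction that $|X^k-Z^k|_\infty\le D_k$ on $[0,T]$. For $k=1$ the difference is constant. Assume the bound for level $k-1$, and put $e:=X^k_i-Z^k_i$. Suppose $e(t)>D_{k-1}+\eta$ for some $t\le T$, and let $s<t$ be the last time before $t$ at which $e=D_{k-1}+\eta$. On $[s,t]$,
\[
X^k_i\ge Z^{k-1}_{i-1}+D_{k-1}+\eta\ge X^{k-1}_{i-1}+\eta,\qquad
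Z^k_i\le X^{k-1}_i-D_{k-1}-\eta\le Z^{k-1}_i-\eta.
\]
The first inequality and \eqref{alt} give $b^k_i(X)\le(\theta-1)/\eta$ on $[s,t]$. The second shows that $Z^k_i-B^k_i$ is nondecreasing there. Hence $e(t)\le e(s)+(\theta-1)T/\eta=D_k$. The bound $e\ge-D_k$ is symmetric, and \eqref{rate} follows.

\medskip

\noindent\textbf{Step 3: convergence.} By \eqref{feller}, $\mu_0^\theta\times\Lambda^\theta\to\mu_0\times\Lambda^1$ weakly. Along any sequence $\theta\downarrow1$, the Skorokhod representation theorem provides initial conditions with these laws that converge almost surely. Drive all the processes by one Brownian motion independent of them, which is possible because the solutions are strong. Then \eqref{rate} gives almost sure convergence, uniformly on compact time intervals. \qed

\appendix
\section{An estimate for Dyson Brownian motion}\label{app}

For $\theta\ge\frac12$ and any initial condition in $\W$, the SDE \eqref{DBM} has a unique strong solution $Y$. This solution is a Markov process, and almost surely $Y(t)\in\W^\circ$ for all $t>0$ (see \cite[Theorem 3.1]{CL} and \cite[Proposition 4.3.5]{AGZ}).

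\begin{lemma}\label{gap}
For $\theta\ge\frac12$ and any initial law, $\E\int_0^TG(Y(t))^{-1}\,\dd t\le C\sqrt T$, where $C$ depends only on $N$ and $\theta$.
\end{lemma}

\noindent\textbf{Proof.} By It\^o's formula, the drift of $|Y(t)-Y(0)|^2$ is
\[
N+2\theta\sum_{i<j}\Big(1-\frac{Y_j(0)-Y_i(0)}{Y_j(t)-Y_i(t)}\Big)\le N+\theta N(N-1).
\]
Localization and Fatou's lemma give $\E|Y(T)-Y(0)|^2\le CT$. For $1\le n<N$, sum \eqref{DBM} over $i>n$. The interactions among these particles cancel, which leaves
\[
\theta\,\E\int_0^T\sum_{j\le n<i}\frac{\dd t}{Y_i(t)-Y_j(t)}=\E\sum_{i>n}\big(Y_i(T)-Y_i(0)\big)\le C\sqrt T.
\]
All terms on the left are positive, and one of them is $(Y_{n+1}(t)-Y_n(t))^{-1}$. Summing over $n$ proves the lemma. \qed

\end{document}
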